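\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\uq}{\mathcal{U}}
\newcommand{\ub}{\mathscr{U}}
\newcommand{\us}{\mathbf{U}}
\newcommand{\vs}{\mathbf{V}}
\newcommand{\xs}{\mathbf{X}}
\newcommand{\B}{\mathscr{B}_2}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\wc}{\mathbf{c}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\f}{\infty}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

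\title{Sums of univoque sets and bases with two expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $q\in(1,2]$, let $\uq_q$ be the set of numbers with exactly one expansion in base $q$ over the alphabet $\{0,1\}$. Sidorov [{\em J. Number Theory} 129 (2009), 741--754] proved that $\uq_q+\uq_q=[0,2/(q-1)]$ once $q$ reaches the tribonacci number $1.839\ldots$, and asked for the true threshold. We show that it is the transitive base $q_T=2\cos(\pi/7)=1.8019\ldots$: the equality holds for every $q>q_T$ and fails for every $q<q_T$. We then determine the size of the set $\B$ of bases in which some number has exactly two expansions. The Hausdorff dimension of $\B\cap(1,p]$ is $\min\{1,2\max_{q\le p}\dim_H\uq_q\}$ for every $p$, and this set has positive Lebesgue measure if and only if $\dim_H\uq_q>1/2$ for some $q\le p$. The proofs rest on Allaart's composition of fundamental words.

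\bigskip
{\it AMS 2020 subject classification}: 11A63 (primary), 28A80, 37B10, 68R15 (secondary)

\bigskip
{\it Key words and phrases}: Beta-expansion, univoque set, sum of Cantor sets, two expansions, transitive base, composition of fundamental words.
\end{abstract}

\section{Introduction}

Let $q\in(1,2]$. A sequence $x=(x_i)$ in $\Omega:=\{0,1\}^\N$ is called a {\em $q$-expansion} of the number
\[
\pi_q(x):=\sum_{i=1}^\f \frac{x_i}{q^i},
\]
and every point of $I_q:=[0,1/(q-1)]$ has at least one. Expansions of this kind go back to R\'enyi \cite{Renyi}, and the study of their number to Erd\H{o}s, Jo\'o and Komornik \cite{EJK}. Write $\uq_q$ for the set of points with only one $q$-expansion, $\us_q$ for the set of their expansions, and $\ub:=\{q:1\in\uq_q\}$. The least element of $\ub$ is the Komornik-Loreti constant $q_{KL}\approx1.78723$ \cite{KL}, and Glendinning and Sidorov \cite{GS} proved that $\uq_q$ is countable for $q<q_{KL}$.

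For $X\subset\Omega$, let $B_n(X)$ be the set of prefixes of length $n$ of members of $X$, and let $h(X):=\lim n^{-1}\log\#B_n(X)$ be the topological entropy. By \cite{KKL} and \cite{AK1},
\[
D(q):=\dim_H\uq_q=\frac{H(q)}{\log q},\qquad\mbox{where}\quad H(q):=h(\us_q).
\]
The function $H$ is continuous, nondecreasing, locally constant almost everywhere, and positive exactly for $q>q_{KL}$. The maximal intervals on which it is positive and constant are called {\em plateaus}. They were found by Alcaraz Barrera, Baker and Kong \cite{ABK}, and Allaart \cite{Al} reorganized their description by means of a composition law for words. In both papers a special part is played by the {\em transitive base}
\[
q_T=2\cos(\pi/7)\approx1.80194,\qquad\mbox{defined by}\quad \pi_{q_T}\big(1(10)^\f\big)=1.
\]

The present article applies Allaart's composition to a different subject. Sidorov \cite{Si} introduced the set
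\[
\B:=\{q\in(1,2]:\mbox{some number has exactly two $q$-expansions}\}
\]
and observed that
\begin{equation}\label{eq:criterion}
q\in\B\quad\Longleftrightarrow\quad 1\in\uq_q-\uq_q.
\end{equation}
(Indeed, two expansions that are the only ones of their value must have the form $w0u$ and $w1v$, where $u,v\in\us_q$ and $\pi_q(u)=1+\pi_q(v)$. Conversely, for such $u$ and $v$ the number $\pi_q(0u)$ has exactly two expansions.) In particular $\ub\subset\B$. Using Newhouse thickness, he proved that $\uq_q+\uq_q=2I_q$ whenever $q$ is at least the tribonacci number $1.83928\ldots$, so that all these bases lie in $\B$. He asked for the least $q_0$ such that $\uq_q+\uq_q=2I_q$ from $q_0$ onward. Our first result identifies this threshold.

\begin{theorem}\label{thm:sum}
\begin{enumerate}[(i)]
\item If $q_T<q\le2$, then $\uq_q+\uq_q=2I_q$.
\item If $1<q<q_T$, then $2I_q\setminus(\uq_q+\uq_q)$ has positive Lebesgue measure.
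\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:interval}
The set $\B$ contains $[q_T,2]$.
\end{corollary}

Below $q_{KL}$ the set $\B$ is countable, so it remains to see how it grows between $q_{KL}$ and $q_T$. Komornik and Kong \cite{KK} showed that $\B$ is closed and that its local dimension at $q$ is at most $2D(q)$. This answered Sidorov's question whether $\B$ has dimension less than one just to the right of $q_{KL}$. In the other direction, Kalle et al.~\cite{KKLL} proved that $\dim_H(\ub\cap(1,p])=\max_{q\le p}D(q)$, which gives a lower bound half as large. We know of no earlier result that narrows this gap, or that gives $\B$ positive measure in this range.

\begin{theorem}\label{thm:dimension}
For every $p\in(1,2]$,
\[
\dim_H\big(\B\cap(1,p]\big)=\min\Big\{1,\ 2\max_{q\le p}D(q)\Big\}=\min\big\{1,\ 2\dim_H(\ub\cap(1,p])\big\}.
\]
\end{theorem}

\begin{theorem}\label{thm:measure}
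Let $q_*:=\inf\{q:D(q)>1/2\}$. Then $\B\cap(1,p]$ has positive Lebesgue measure if and only if $p>q_*$. Moreover, $1.796<q_*<1.798$.
\end{theorem}

We leave two points undecided: whether $\uq_q+\uq_q=2I_q$ at the single base $q=q_T$, and where in $[q_*,q_T]$ the interior of $\B$ begins.

The idea taken from \cite{Al} is that, below $q_T$, composition with the word $10$ turns binary sequences into unique expansions and halves the entropy. What we add is that two such expansions, offset by one place, add up {\em without loss of information}: their sum is an affine function of the interleaving of the two original sequences.

The paper is organized as follows. Section \ref{sec:lift} recalls the composition and derives the interleaving identity. Section \ref{sec:sum} contains the proof of Theorem \ref{thm:sum}. In Section \ref{sec:size} we reduce Theorems \ref{thm:dimension} and \ref{thm:measure} to a local lower bound. That bound is proved in Section \ref{sec:lower}, with the help of results of Erd\H{o}s, Kahane and Shmerkin on self-similar measures.

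\section{Composition with the unit lift}\label{sec:lift}

We write $\sigma$ for the left shift and $\prec$ for the lexicographical order. A bar denotes {\em reflection}, which exchanges the digits $0$ and $1$. For a word $\wa$ ending in $0$, the word $\wa^+$ is obtained by changing that last digit to $1$. Throughout,
\[
t:=\frac1q,\qquad s:=\frac1{q-1}=\frac t{1-t},
\]
so $I_q=[0,s]$ and $\pi_q(\overline x)=s-\pi_q(x)$. Let $\alpha(q)$ be the largest $q$-expansion of $1$ that does not end in $0^\f$. Thus $\alpha(q_T)=1(10)^\f$. The following facts are standard; see \cite{EJK,dVK}.

\begin{lemma}\label{lem:standard}
The map $\alpha$ is an increasing bijection from $(1,2]$ onto the set of sequences $x$ that do not end in $0^\f$ and satisfy $\sigma^nx\lle x$ for all $n$. Furthermore, the following are equivalent:
\begin{enumerate}[(a)]
\item $x\in\us_q$;
\item $\pi_q(\sigma^nx)<1$ whenever $x_n=0$, and $\pi_q(\sigma^nx)>s-1$ whenever $x_n=1$;
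\item $\sigma^nx\prec\alpha(q)$ whenever $x_n=0$, and $\sigma^nx\succ\overline{\alpha(q)}$ whenever $x_n=1$.
\end{enumerate}
\end{lemma}

In particular, $\us_q$ increases with $q$, and it is invariant under the shift and under reflection.

\begin{definition}[\cite{Al}]
A word $\wb=b_1\dots b_m$ with $m\ge2$ is {\em fundamental} if
\[
\overline{b_1\dots b_{m-i}}\lle b_{i+1}\dots b_m\prec b_1\dots b_{m-i}\qquad(1\le i<m).
\]
The {\em composition} $\wa\circ\wb$ of two fundamental words is obtained by replacing each $b_i$ with $\wa$, $\wa^+$, $\overline{\wa^+}$ or $\overline{\wa}$, according as $b_{i-1}b_i$ is $00$, $01$, $10$ or $11$. Here $b_0:=0$. The {\em unit lift} is the word $\wu:=10$.
\end{definition}

When $\wa=\wu$, the block that replaces $b_i$ is $\overline{b_{i-1}}\,b_i$. Hence
\[
(\wu\circ\wb)^\f=1\,\theta(\wb^\f),\qquad\mbox{where}\quad \theta(a_1a_2\dots):=a_1\overline{a_1}\,a_2\overline{a_2}\dots
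\]
is the Thue-Morse substitution. Note that $\theta$ preserves the order and commutes with reflection. We need the following consequence of Proposition 3.3, Corollary 3.4 and Theorem 3.7 in \cite{Al}.

\begin{proposition}[\cite{Al}]\label{prop:allaart}
Let $p<q_T$ be the left endpoint of a plateau. Then $\alpha(p)=1\theta(\wb^\f)$ for some fundamental word $\wb$, and
\[
\vs(\wb):=\big\{x\in\Omega:\overline{\wb}^{\,\f}\lle\sigma^nx\lle\wb^\f\ \ \forall n\ge0\big\}
\]
is a subshift of finite type with entropy $2H(p)$. Also, $H(q_T)=\frac12\log2$.
\end{proposition}

From the definition of $\theta$ we obtain
\begin{equation}\label{eq:theta-value}
\pi_q(\theta(a))=\frac{t^2}{1-t^2}+(1-t)\sum_{i=1}^\f a_it^{2i-1}\le\frac t{1-t^2}.
\end{equation}
Now put
\[
\xs:=\{0^k\theta(a),\ 1^k\theta(a):k\ge0,\ a\in\Omega\},\qquad
\delta:=\pi_q\big(1(10)^\f\big)-1=t+\frac{t^2}{1-t^2}-1.
\]
The number $\delta$ is positive for $q<q_T$ and negative for $q>q_T$. In a member of $\xs$, the tail after a digit $0$ has the form $0^i\theta(a)$ or $1\theta(a)$. By \eqref{eq:theta-value} and reflection, every $x\in\xs$ therefore satisfies
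\begin{equation}\label{eq:tails}
\pi_q(\sigma^nx)\le1+\delta\quad\mbox{if }x_n=0,\qquad\quad
\pi_q(\sigma^nx)\ge s-1-\delta\quad\mbox{if }x_n=1.
\end{equation}

The next lemma is essentially known; compare \cite[Lemma 3.2]{AK2} and \cite{BK}. We include the short proof.

\begin{lemma}\label{lem:structure}
If $q>q_T$, then $\xs\subset\us_q$. If $q\le q_T$, then $\us_q\subset\xs\cup\{0^\f,1^\f\}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:tails} and Lemma \ref{lem:standard}(b). Suppose $q\le q_T$, and let $x\in\us_q$ be nonconstant. By Lemma \ref{lem:standard}(c), $x$ contains no word $01(10)^j11$ or $10(01)^j00$ with $j\ge0$. So if a part of $x$ is cut into consecutive pairs, then the first pair outside $\{01,10\}$ cannot be $11$ once $01$ has occurred, and it cannot be $00$ once $10$ has occurred.

By symmetry we may assume that $x$ begins with $0^k1$, where $k\ge1$. Cut $x$ into pairs after $0^{k-1}$. Either all pairs are $01$ or $10$, and we are done, or else $x$ begins with $0^{k-1}(01)^j00=0^k(10)^j0$ for some $j\ge1$. In the second case, cut after $0^k$ instead. The pair following $(10)^j$ starts with $0$, so it is $01$. Both $10$ and $01$ have now occurred, and so no later pair is $00$ or $11$.
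\end{proof}

For $a,b\in\Omega$, let $\langle a,b\rangle:=a_1b_1a_2b_2\dots$ be their {\em interleaving}. Splitting a series into its odd and even terms is a familiar device for Bernoulli convolutions (see \cite{PSS}). Here it yields the identity on which the whole paper depends.

\begin{lemma}\label{lem:interleave}
For all $a,b\in\Omega$,
\[
\pi_q(\theta(a))+t\,\pi_q(\theta(b))=ts+(1-t)\,\pi_q(\langle a,b\rangle).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:theta-value} twice, and note that $(t^2+t^3)/(1-t^2)=ts$.
\end{proof}

\section{The sum of the univoque set with itself}\label{sec:sum}

\begin{proof}[Proof of Theorem \ref{thm:sum}(i)]
Let $q>q_T$ and $k\ge0$. By Lemma \ref{lem:structure}, the sequences $0^k\theta(a)$ and $0^{k+1}\theta(b)$ belong to $\us_q$ for all $a$ and $b$. Since $\langle a,b\rangle$ runs through all of $\Omega$, Lemma \ref{lem:interleave} gives
\[
\uq_q+\uq_q\supset t^k\big(ts+(1-t)[0,s]\big)=[t^{k+1}s,\,t^ks].
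\]
These intervals cover $(0,s]$, and $0\in\uq_q$. As $\uq_q=s-\uq_q$, the sum contains $[s,2s]$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interval}]
For $q>q_T$ we have $\uq_q-\uq_q=\uq_q+\uq_q-s=[-s,s]$, which contains $1$. For $q=q_T$, the sequence $1(10)^\f$ satisfies Lemma \ref{lem:standard}(c), so both $1$ and $0$ lie in $\uq_q$. Now use \eqref{eq:criterion}.
\end{proof}

Below $q_T$ not every interleaving is available. We first show that the missing ones leave gaps arbitrarily close to the right endpoint of $I_q$.

\begin{lemma}\label{lem:gaps}
Let $q<q_T$, and put $F:=\{\pi_q(\langle a,b\rangle):\theta(a),\theta(b)\in\us_q\}$. Then every interval $(s-\varepsilon,s)$ contains an open interval disjoint from $F$.
\end{lemma}

\begin{proof}
Suppose $\theta(a)\in\us_q$ and $a_i=1$. The digit $1$ in place $2i-1$ of $\theta(a)$ is followed by $0\theta(\sigma^ia)$, so this tail has value greater than $s-1$. Since $t^3/(1-t^2)=s-1-\delta$, we get from \eqref{eq:theta-value} that $(1-t)\sum_{j\ge1}a_{i+j}t^{2j}>\delta$. The reflected inequality holds when $a_i=0$. Hence $F\subset\pi_q(\mathbf A)$, where $\mathbf A$ is the compact set of all $e\in\Omega$ such that, for every $n$,
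\[
\sum_{j\ge1}e_{n+2j}\,t^{2j}\ge\frac\delta{1-t}\quad\mbox{if }e_n=1,\qquad
\sum_{j\ge1}\overline{e_{n+2j}}\,t^{2j}\ge\frac\delta{1-t}\quad\mbox{if }e_n=0.
\]

Consider $x=1^k\theta(10^\f)=1^k10(01)^\f\in\xs$. Because $\delta>0$, it violates the above condition at $n=k+1$, so $x\notin\mathbf A$. Suppose that $\pi_q(e)=\pi_q(x)$ for some $e\in\mathbf A$, and let $n$ be the first place where $e$ and $x$ differ. If $e_n=1$ and $x_n=0$, then \eqref{eq:tails} gives
\[
\frac\delta{1-t}\le\pi_q(\sigma^ne)=\pi_q(\sigma^nx)-1\le\delta,
\]
which is absurd. The other case is excluded by reflection. Thus $\pi_q(x)$ lies outside the compact set $\pi_q(\mathbf A)$. Finally, $\pi_q(x)$ increases to $s$ as $k\to\f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum}(ii)]
For $q<q_{KL}$ the sum is countable, so assume $q_{KL}\le q<q_T$. We examine the open interval
\[
Y:=\Big(t+\frac{t^4}{1-t^2},\ ts\Big).
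\]
Its length is $t\delta$, which is positive.

Let $y\in Y$ be the sum of two points of $\uq_q$. Each point of $[t,ts]$ has an expansion starting with $0$ and another starting with $1$. Both summands are therefore less than $t$, and their expansions start with $0$. By Lemma \ref{lem:structure}, each summand is either $0$ or of the form $t^k\pi_q(\theta(a))$ with $\theta(a)\in\us_q$. If one of them is $0$ or has $k\ge3$, then \eqref{eq:theta-value} gives $y<t+t^4/(1-t^2)$, which is false. Hence
\[
y=t^k\pi_q(\theta(a))+t^l\pi_q(\theta(b)),\qquad 0\le k\le l\le2,\quad \theta(a),\theta(b)\in\us_q.
\]
We distinguish three cases.

\medskip
{\em (a)} $l-k$ is even. By \eqref{eq:theta-value}, $y$ lies in one of four affine images of the set $\{\sum d_it^{2i}:d_i\in\{0,1,2\}\}$. This set is Lebesgue null, since $q_{KL}>\sqrt3$ implies $3t^2<1$.

\medskip
{\em (b)} $(k,l)=(0,1)$. Then $y\ge ts$ by Lemma \ref{lem:interleave}, so this case does not occur.

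\medskip
{\em (c)} $(k,l)=(1,2)$. By Lemma \ref{lem:interleave}, $y$ lies in the image of $F$ under the map $z\mapsto t(ts+(1-t)z)$. This map is increasing and sends $s$ to $ts$, the right endpoint of $Y$. By Lemma \ref{lem:gaps}, the image of $F$ misses an open interval $Y'\subset Y$.

\medskip
Thus almost every point of $Y'$ lies outside $\uq_q+\uq_q$.
\end{proof}

\section{The size of the set of bases with two expansions}\label{sec:size}

Let $\mathcal G$ be the family of power series $g(t)=1-\sum_{n\ge1}c_nt^n$ with all $c_n\in\{-1,0,1\}$. By \eqref{eq:criterion}, a base $q$ is in $\B$ exactly when $1/q$ is a zero of
\begin{equation}\label{eq:guv}
g(t)=1-\sum_{n\ge1}(u_n-v_n)t^n\in\mathcal G\qquad\mbox{for some }u,v\in\us_q.
\end{equation}
Note that $1/q_{KL}<0.57$. In this range the transversality property of Solomyak \cite{So} has a very short proof.

\begin{lemma}\label{lem:transversal}
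If $g\in\mathcal G$ and $0<\rho\le1/5$, then $\{t\in(0,0.57]:|g(t)|\le\rho\}$ is contained in an interval of length $4\rho$.
\end{lemma}

\begin{proof}
If $t\in(0,0.57]$ and $g(t)\le1/5$, then
\[
-tg'(t)=3\big(1-g(t)\big)+\sum_{n\ge1}(n-3)c_nt^n\ge2.4-\Big(2t+t^2+\frac{t^4}{(1-t)^2}\Big)>0.36.
\]
So once $g$ has reached the level $1/5$, it keeps decreasing with slope less than $-1/2$.
\end{proof}

This gives the upper bound of Komornik and Kong \cite{KK}, which we reprove for completeness.

\begin{proposition}\label{prop:upper}
If $q_{KL}\le q_1<q_2\le2$, then $\dim_H(\B\cap[q_1,q_2])\le2H(q_2)/\log q_1$.
\end{proposition}

\begin{proof}
Let $q\in\B\cap[q_1,q_2]$, and truncate the series \eqref{eq:guv} at degree $n$. The resulting polynomial belongs to $\mathcal G$, and its absolute value at $1/q$ is at most $2q_1^{-n}$. There are at most $(\#B_n(\us_{q_2}))^2$ such polynomials. By Lemma \ref{lem:transversal}, for large $n$ the numbers $1/q$ are covered by that many intervals of length $8q_1^{-n}$.
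\end{proof}

The matching lower bound is the following. Its proof occupies Section \ref{sec:lower}.

\begin{proposition}\label{prop:lower}
Let $p<q_T$ be the left endpoint of a plateau, and let $V$ be an open neighborhood of $p$. Then $\dim_H(\B\cap V)\ge\min\{1,2D(p)\}$. If $D(p)>1/2$, then $\B\cap V$ has positive Lebesgue measure.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
The second equality is the result of \cite{KKLL} quoted above, so we prove the first. The set $\bigcup_{q<q_{KL}}\us_q$ is countable, and hence so is $\B\cap(1,q_{KL})$, by \eqref{eq:guv}. The upper bound now follows from Proposition \ref{prop:upper} and the continuity of $H$, on dividing $[q_{KL},p]$ into short intervals.

For $p>q_T$ the lower bound follows from Corollary \ref{cor:interval}. Suppose $q_{KL}<q\le p\le q_T$. The plateaus are dense in $(q_{KL},2]$, and $D$ is continuous and decreases on each of them. So for each $\varepsilon>0$ there is a plateau whose left endpoint $p'$ satisfies
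\begin{equation}\label{eq:endpoint}
p'<q\qquad\mbox{and}\qquad D(p')>D(q)-\varepsilon.
\end{equation}
It remains to apply Proposition \ref{prop:lower} at $p'$, with $V=(1,p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Since $H(q_T)=\frac12\log2$, we have $D(q_T)>1/2$, and so $q_*<q_T$. If $p>q_*$, choose $q<\min\{p,q_T\}$ with $D(q)>1/2$. Then \eqref{eq:endpoint} and Proposition \ref{prop:lower} show that $\B\cap(1,p)$ has positive measure.

On $(1,q_*]$ we have $D\le1/2$. By Proposition \ref{prop:upper}, every base with $D(q)<1/2$ has a neighborhood in which $\B$ has dimension less than $1$. The set $\{q:D(q)=1/2\}$ meets each plateau in at most one point, so it is Lebesgue null. Hence $\B\cap(1,q_*]$ is null.

For the numerical bounds we use the plateaus generated, in the sense of \cite{Al}, by $\wu\circ110=110100$ and $\wu\circ1110=11010100$. The first has right endpoint $1.7965\ldots$, in which base $\alpha=110101(001011)^\f$. The subshift $\vs(110)$ is defined by forbidding $000$ and $111$, so $e^{2H}=1.618\ldots<q_{KL}$ on this plateau. Thus $D<1/2$ up to its right endpoint. The second plateau has left endpoint $1.7979\ldots$, in which base $\alpha=(11010100)^\f$. The subshift $\vs(1110)$ is defined by forbidding $0000$ and $1111$, so there $e^{2H}=1.839\ldots$ and $D>1/2$.
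\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We shall produce a Cantor set of solutions of \eqref{eq:guv}, indexed by interleavings of two freely chosen sequences. The first lemma supplies the freedom.

\begin{lemma}\label{lem:blocks}
Let $Z\subset\Omega$ be a subshift of finite type that is invariant under reflection, and let $0<\eta<h(Z)$. Then there are an integer $N$, a set $C\subset\{0,1\}^N$ with $\#C\ge e^{\eta N}$, a word $w$, and a prefix $\omega$ of $w$ beginning with $1$, such that $wC^\N\subset Z$ and
\begin{equation}\label{eq:dominate}
\overline\omega\prec a_{i+1}\dots a_{i+|\omega|}\prec\omega\qquad\mbox{for all $a\in wC^\N$ and $i\ge1$.}
\end{equation}
\end{lemma}

\begin{proof}
Take the closed paths of a suitable length $N$ at one vertex of an irreducible component of $Z$ of maximal entropy (see \cite[Chapter 4]{LM}). They give a set $C_0\subset\{0,1\}^N$ with $C_0^\N\subset Z$ and $\#C_0\ge e^{\eta N}+2$. Remove the largest and the smallest word of $C_0$, and call the remainder $C$.

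Consider all subwords of length $2N$ of sequences in $C_0^\N$, together with their reflections. Let $\omega$ be the largest of these; then $\overline\omega$ is the smallest, and $\omega$ begins with $1$. Any such subword contains a full block of the concatenation. If that block is in $C$, then the subword lies strictly between $\overline\omega$ and $\omega$, because the block can be replaced by a larger or by a smaller one from $C_0$.

Choose a concatenation of three blocks of $C_0$ that contains $\omega$ or $\overline\omega$, and append two blocks of $C$ to obtain a word $w'$. In a sequence from $w'C^\N$, each subword of length $2N$ that is not inside $w'$ contains a full block from $C$. Let $w$ be the suffix of $w'$ that starts at the last occurrence of $\omega$ or $\overline\omega$. If this is an occurrence of $\overline\omega$, reflect both $w$ and $C$.
\end{proof}

Next we state the two results on self-similar measures that we use. Let $0<\lambda<1$, and let $\mu$ be the distribution of $\sum_{i\ge0}X_i\lambda^i$, where the $X_i$ are independent and uniformly distributed on a set of $n\ge2$ real numbers. Say $\mu$ is {\em exponentially separated} if there is $c>0$ such that, for all large $k$, the $n^k$ possible sums $\sum_{i<k}X_i\lambda^i$ are at least $c^k$ apart. We write $B(x,r):=[x-r,x+r]$.

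\begin{theorem}[{Shmerkin \cite[Theorem 6.2]{Sh2}}]\label{thm:shmerkin}
If $\mu$ is exponentially separated and $\beta<\min\{1,\log n/\log(1/\lambda)\}$, then $\sup_x\mu(B(x,r))=O(r^\beta)$ as $r\to0$.
\end{theorem}

\begin{theorem}[{Erd\H{o}s, Kahane; see \cite[Section 6]{PSS}}]\label{thm:EK}
Let $n=2$. For every $\lambda\in(0,1)$ outside a set of Hausdorff dimension zero, there is $\gamma>0$ such that $\hat\mu(\zeta)=O(|\zeta|^{-\gamma})$ as $|\zeta|\to\f$.
\end{theorem}

We combine them as in Shmerkin's work \cite{Sh1} on Bernoulli convolutions, by splitting a measure into a factor of large dimension and a factor with Fourier decay. An additional step is needed here, because our set is not self-similar: the contraction ratio is itself the unknown.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Fix $d$ with $0<d<2D(p)$. We will find a compact subset of $\B\cap V$ that has dimension at least $\min\{1,d\}$, and has positive measure if $d>1$. It is convenient to use $t$ as the variable, so we write $\Pi_t:=\pi_{1/t}$.

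\medskip
{\em Step 1: a Cantor set of bases.} Let $\wb$ be as in Proposition \ref{prop:allaart}. Choose $\eta$ with $d\log p<\eta<2H(p)$, and apply Lemma \ref{lem:blocks} to $Z=\vs(\wb)$. For $a,b\in C^\N$ put
\[
u:=1\theta(wa),\qquad v:=0^j\theta(b),\qquad\mbox{where } j:=2|w|.
\]
The word $\wc:=1\theta(\omega)$ is a prefix of $u$ and begins with $11$. Each of the tails $\sigma^nu$ $(n\ge1)$ and $\sigma^nv$ $(n\ge j)$ either begins with $01$ or $10$, or is a digit followed by $\theta(a')$, where $a'$ is a tail of $wa$ or of $b$ to which \eqref{eq:dominate} applies. In both cases it begins with a word strictly between $\overline\wc$ and $\wc$. If $\pi_q(\wc0^\f)<1$, then $\alpha(q)\succ\wc0^\f$, so Lemma \ref{lem:standard}(c) gives
\begin{equation}\label{eq:unique}
u,v\in\us_q\qquad\mbox{for all $q$ in the open set } Q:=\{q:\pi_q(\wc0^\f)<1\}.
\end{equation}

Fix $a^0\in C^\N$. By Lemma \ref{lem:standard}, $1\theta(wa^0)=\alpha(p_0)$ for some base $p_0$, and $p_0\in Q$. Since $wa^0\lle\wb^\f$, we have $p_0\le p$. By \eqref{eq:unique}, $H(p_0)\ge\eta/2$, so $p_0>q_{KL}$. As $H(q)<H(p)$ for $q<p$, we may also assume that $p_0\in V$, by taking $\eta$ close enough to $2H(p)$. Now choose an integer $m$, and a compact interval $J\subset(1/2,0.57)$ with $1/p_0$ in its interior, such that
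\begin{equation}\label{eq:J}
\frac1t\in Q\cap V\qquad\mbox{and}\qquad\frac m{m+1}\cdot\frac\eta{\log(1/t)}>d\qquad\mbox{for all }t\in J.
\end{equation}

Let $e:=\langle\overline b,a\rangle$ and $g_e(t):=1-\Pi_t(u)+\Pi_t(v)$. We have
\[
\Pi_t(u)=\Pi_t(1\theta(w)0^\f)+t^{j+1}\Pi_t(\theta(a)),\qquad \Pi_t(v)=t^j\big(s-\Pi_t(\theta(\overline b))\big).
\]
Lemma \ref{lem:interleave} therefore shows that
\begin{equation}\label{eq:ge}
g_e(t)=t^j(1-t)\big(\xi(t)-\Pi_t(e)\big),
\end{equation}
where the function $\xi$ does not depend on $e$.

We may lengthen $w$ by any number of initial blocks of $a^0$ without affecting $\omega$, $Q$, $p_0$ or $J$. The series $g_e$ agrees up to degree $j$ with $1-\Pi_t(\alpha(p_0))$, which vanishes at $1/p_0$ and has derivative at most $-1$. So we can fix $w$ so long that every $g_e$ satisfies $g_e'\le-1/2$ on $J$ and has a zero $\tau(e)\in J$. The map $\tau$ is continuous; let $\Gamma$ be its compact image. By \eqref{eq:criterion}, \eqref{eq:unique} and \eqref{eq:J}, we have $1/t\in\B\cap V$ for every $t\in\Gamma$. It thus suffices to estimate the size of $\Gamma$.

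\medskip
{\em Step 2: a measure and an exceptional set.} Choose the blocks of $a$ and $b$ independently at random, as follows. If $m+1$ does not divide $i$, the $i$th blocks of $a$ and $b$ are uniformly distributed on $C$. If $m+1$ divides $i$, the $i$th block of $b$ is a fixed word of $C$, and that of $a$ is one of two fixed words of $C$, with equal probabilities. Then $e$ is a concatenation of independent, identically distributed words of length $L:=2N(m+1)$. Denote the distributions of $e$, $\tau(e)$ and $\Pi_t(e)$ by $\PP$, $\nu$ and $\mu_t$, respectively.

The functions $g_e$ have uniformly bounded first and second derivatives on $J$. So by \eqref{eq:ge} there is a constant $K$ such that
\begin{equation}\label{eq:transfer}
\nu(B(t,r))\le\mu_t\big(B(\xi(t),Kr)\big)\qquad(t\in J,\ r>0).
\end{equation}
If $b$ is fixed and two choices of $a$ first differ in place $i$, then the corresponding values of $\Pi_t(e)$ differ by at least
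\begin{equation}\label{eq:separate}
t^{2i}\Big(1-\frac{t^2}{1-t^2}\Big)>\frac{4^{-i}}2 .
\end{equation}
Hence an interval of length $4^{-kN}/2$ has $\mu_t$-measure at most $2^{-k}$. By \eqref{eq:transfer}, $\nu(B(t,r))=O(r^{1/(2N)})$ uniformly on $J$. In particular, $\nu$ vanishes on sets of Hausdorff dimension zero.

Write $\mu_t=\mu_t'*\mu_t''$, where $\mu_t'$ comes from the first $2Nm$ digits of each word of length $L$, and $\mu_t''$ from the last $2N$ digits. Both factors have contraction ratio $\lambda=t^L$. By \eqref{eq:separate}, $\mu_t''$ is a measure of the kind in Theorem \ref{thm:EK}.

For $\mu_t'$, the difference of two partial sums of length $k$ is a nonzero polynomial of the form $\pm t^ig(t)$, where $g\in\mathcal G$ and the total degree is at most $kL$. Let $0<c<1/2$. If such a polynomial, of degree at most $n$, is smaller than $c^n$ in absolute value at $t\in J$, then $|g(t)|<(2c)^n$. By Lemma \ref{lem:transversal}, for large $n$ all these $t$ are covered by $3^{n+1}$ intervals of length $4(2c)^n$. The set of $t$ for which this happens for infinitely many $n$ thus has dimension at most $\log3/\log(1/(2c))$. Letting $c\to0$, we see that $\mu_t'$ is exponentially separated, with $(\#C)^{2m}$ distinct digits, for all $t\in J$ outside a set of dimension zero.

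By \eqref{eq:J}, $\log(\#C)^{2m}/\log(t^{-L})>d$. Theorems \ref{thm:shmerkin} and \ref{thm:EK} now show that for $\nu$-almost every $t$,
\begin{gather}
\sup_x\mu_t'(B(x,r))=O(r^\beta)\qquad\mbox{for every }\beta<\min\{1,d\},\label{eq:frostman}\\
\widehat{\mu_t''}(\zeta)=O(|\zeta|^{-\gamma})\qquad\mbox{for some }\gamma\in(0,1).\label{eq:decay}
\end{gather}
The implied constants and $\gamma$ may depend on $t$.

\medskip
{\em Step 3: the dimension.} The bound \eqref{eq:frostman} passes from $\mu_t'$ to $\mu_t$. By \eqref{eq:transfer}, the lower local dimension of $\nu$ is then at least $\min\{1,d\}$ at $\nu$-almost every point. Therefore $\dim_H\Gamma\ge\min\{1,d\}$.

\medskip
{\em Step 4: the Lebesgue measure.} Assume $d>1$. By \eqref{eq:frostman}, $\mu_t'$ has finite $(1-\gamma)$-energy, that is, $\int|\widehat{\mu_t'}(\zeta)|^2|\zeta|^{-\gamma}\,d\zeta<\f$. Together with \eqref{eq:decay}, this gives $\int|\hat\mu_t(\zeta)|^2|\zeta|^\gamma\,d\zeta<\f$. Hence we can fix $\gamma\in(0,1)$ and $R>0$ such that
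\[
G:=\Big\{t\in J:\int_\R|\hat\mu_t(\zeta)|^2|\zeta|^\gamma\,d\zeta\le R\Big\}
\]
has positive $\nu$-measure. From now on, implied constants are uniform.

Let $\phi\ge0$ be a smooth even function with support in $[-1,1]$ and integral $1$. Write $\phi_r(x):=\phi(x/r)/r$, and similarly for other functions. Put
\[
r_k:=(2/5)^{kL},\qquad\psi:=\phi-\phi_{r_1},\qquad\mbox{so that}\quad\psi_{r_k}=\phi_{r_k}-\phi_{r_{k+1}}.
\]
Since $\psi$ has integral zero, $|\hat\psi(\zeta)|^2=O(|\zeta|^\gamma)$. Plancherel's theorem and the Cauchy-Schwarz inequality yield, for $\rho$ in any bounded range,
\begin{equation}\label{eq:smooth}
\|\mu_t*\psi_\rho\|_{L^1}=O(\rho^{\gamma/2})\qquad(t\in G).
\end{equation}

Call a cylinder $W$ of length $n=kL$ {\em good} if it has positive probability and contains a sequence $e^0$ with $t_0:=\tau(e^0)\in G$. We linearize $\tau$ on $W$ at this point. For $e\in W$, \eqref{eq:ge} gives
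\[
g_e(t_0)=-t_0^{j+n}(1-t_0)\big(\Pi_{t_0}(\sigma^ne)-\Pi_{t_0}(\sigma^ne^0)\big).
\]
Hence $\tau(e)-t_0=O(t_0^n)$. Moreover $g_e'(t_0)=g_{e^0}'(t_0)+O(nt_0^n)$. By Taylor's theorem,
\[
\tau(e)=A_W+B_W\,\Pi_{t_0}(\sigma^ne)+O(nt_0^{2n}),
\]
where $A_W$ does not depend on $e\in W$, and $B_W:=t_0^{j+n}(1-t_0)/g_{e^0}'(t_0)$ is comparable to $t_0^n$ in absolute value.

Let $\nu_W$ be the conditional distribution of $\tau(e)$ given $W$. Under this conditioning, $\Pi_{t_0}(\sigma^ne)$ has distribution $\mu_{t_0}$. Translating $\psi_r$ by $x$ changes it by $O(|x|/r)$ in $L^1$. Therefore
\[
\|\nu_W*\psi_{r_k}\|_{L^1}\le\|\mu_{t_0}*\psi_{r_k/|B_W|}\|_{L^1}+O(nt_0^{2n}/r_k).
\]
As $1/2<t_0<0.57$, we have $r_k/|B_W|=O(0.8^n)$ and $t_0^{2n}/r_k\le0.82^n$. So by \eqref{eq:smooth} there is $\kappa<1$ such that
\begin{equation}\label{eq:cylinder}
\|\nu_W*\psi_{r_k}\|_{L^1}=O(\kappa^k)\qquad\mbox{for every good cylinder $W$ of length $kL$.}
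\end{equation}

Let $Z_k$ be the union of the good cylinders of length $kL$. Then $Z_{k+1}\subset Z_k$ and $\PP(Z_k)\ge\nu(G)$. Let $\nu_k$ be the image of $\PP|_{Z_k}$ under $\tau$, and put $f_k:=\nu_k*\phi_{r_k}$. Averaging \eqref{eq:cylinder} over $W$, we find
\[
\|f_{k+1}-f_k\|_{L^1}\le\|\nu_k*\psi_{r_k}\|_{L^1}+\PP(Z_k\setminus Z_{k+1})= O(\kappa^k)+\PP(Z_k\setminus Z_{k+1}).
\]
The right side is summable, so $f_k$ converges in $L^1$ to a function $f$ with $\int f\ge\nu(G)>0$. Each $f_k$ vanishes at distance more than $r_k$ from the compact set $\Gamma$, so $f=0$ almost everywhere outside $\Gamma$. Hence $\Gamma$ has positive Lebesgue measure, and the proof is complete.
\end{proof}

\begin{remark}
Propositions \ref{prop:upper} and \ref{prop:lower} show that at the left endpoint $p<q_T$ of any plateau, the local dimension of $\B$ is exactly $\min\{1,2D(p)\}$. By the continuity of $D$, the same holds at every limit of such endpoints. Apart from the trivial cap at $1$, the bound of Komornik and Kong is thus attained at all these bases.
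\end{remark}

\end{document}
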